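# Degrees of the components of the de Rham nilpotent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Pham proved that, in rank two, at least one component of the de Rham nilpotent cone with nonzero $p$-curvature dominates the moduli space of vector bundles. We compute the degree of every component, for every curve of genus $g\ge2$ and every odd $p$. The component $C_k$ is dominant exactly when $2p(k-1)\ge g-1$. This answers their question and proves both of their conjectures. In arbitrary rank we prove that, for large $p$, every component of every fibre of the de Rham–Hitchin map on stable flat bundles is dominant.

## 1. Introduction

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field $\Bbbk$ of characteristic $p>2$. Let $F:X\to X'$ be the relative Frobenius, and let $K,K'$ be the canonical bundles. Fix $r\ge2$ prime to $p$ and put $n=(r^2-1)(g-1)$.

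A *flat bundle* $(V,\nabla)$ will have rank $r$ and determinant $(\mathcal O_X,d)$. Let $M$ be the moduli space of stable flat bundles, and $U$ that of stable bundles with trivial determinant. They are smooth of pure dimensions $2n$ and $n$, and $U$ is irreducible. On the open set $M^\circ\subset M$ where $V$ is stable, the forgetful map $M^\circ\to U$ is an affine bundle with fibres $\operatorname{Conn}(V)\cong\mathbb A^n$.

The characteristic polynomial of the $p$-curvature $\psi$ defines
$$h:M\to\mathfrak A=\bigoplus_{i=2}^rH^0(X',K'^i).$$
The *degree* of a subvariety $C\subset M$ of pure dimension $n$ is the generic degree of $C\cap M^\circ\to U$. It is zero exactly when $C$ does not dominate $U$.

For $r=2$, the reduced nilpotent cone has pure dimension $n=3g-3$ and decomposes as
$$\mathcal N=C_0\cup C_2\cup\dots\cup C_g$$
[PP, §6.1]. On $C_0$ the $p$-curvature vanishes. At a general point of $C_k$, $k\ge2$, we have $\ker\psi=F^*L$ with $\deg L=1-k$, and $\psi$ vanishes on the pull-back of a reduced divisor of degree $2g-2k$. Each $C_k$ is irreducible except $C_g$, which has $2^{2g}$ components $C_{g,\vartheta}$ indexed by theta characteristics. Let $N_k$ be the degree of $C_k$.

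### Previous results

Pauly and Pham [PP, Proposition 1.4] prove that $N_k>0$ for *some* $k\ge2$. They ask for which $k$ this holds (Question 7.3). They conjecture that each $C_{g,\vartheta}$ is dominant (Conjecture 7.1, via Proposition 7.2), and they conjecture a linear relation among the $N_k$ (Conjecture 7.4). They also prove that $h$ is finite on $\operatorname{Conn}(V)$ when $V$ is very stable (Proposition 1.3), and leave the converse open.

The number $N_0$ is the degree of the generalized Verschiebung. For a *general* curve it was computed in genus two by Osserman [Os] and Lange–Pauly [LP], and in every genus by Kondo–Wakabayashi [KW] and Zhang [Zh]. The result, in the form given in [Zh, proof of Theorem 1], is
$$N_0=p^{g-1}\Big(1+\sum_{j=1}^{p-1}\big(1-\cos\tfrac{\pi j}{p}\big)^{1-g}\Big).\tag{1}$$
We use (1) for general curves as an input.

### New results

Define integers $f_j$ and a polynomial $R\in\mathbb Z[y]$ by
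$$D(w)=\sum_{|j|\le (p-1)/2}w^j,\qquad D(w)^{2g-2}=\sum_jf_jw^j,\qquad R(v+v^{-1})=\sum_if_{pi}\,v^i .$$
We write $[y^a]$ for the coefficient of $y^a$.

**Theorem A.** *Let $r=2$. For every curve $X$ and every odd $p$:*

1. *Formula (1) holds, and for $2\le k\le g$,*
$$N_k=2^g\,[y^{2g-2k}]\;(y+2)^{g-1}\big(p^gR(y)-N_0\big).$$
2. *For $2\le k\le g$, $C_k$ dominates $U$ if and only if $2p(k-1)\ge g-1$. Each $C_{g,\vartheta}$ is dominant, of degree $\frac12(p^gR(0)-N_0)$.*
3. $(2p)^{3g-3}=2^{3g-3}N_0+\sum_{k=2}^g2^{2g-2k}N_k$.

In particular, a general rank-two bundle has a connection whose $p$-curvature is nilpotent and nowhere zero. For $g=2$ we get $N_2=\frac{16}3(p^3-p)$. For $g=3$ we get
$$N_2=\tfrac{16}{45}p^2(p^2-1)(29p^2+19),\qquad N_3=\tfrac{64}{45}p^2(p^2-1)(14p^2+19).$$
The first non-dominant component is $C_2$ for $p=3$ and $g=8$.

**Theorem B.** *For all $g,r\ge2$ there is an integer $p_0(g,r)\ge r$ such that the following hold for every curve of genus $g$ in characteristic $p>p_0(g,r)$.*

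1. *Each fibre of $h$ contains only finitely many points with a given underlying bundle.*
2. *For every stable $V$, the map $h:\operatorname{Conn}(V)\to\mathfrak A$ is finite, flat and surjective.*
3. *Every irreducible component of every fibre of $h:M\to\mathfrak A$ has dimension $n$ and dominates $U$.*

Stable bundles that are not very stable exist, so part 2 disproves the converse of [PP, Proposition 1.3] for large $p$. Our proof does not make $p_0$ explicit. Theorem A shows that a bound depending on $g$ is necessary.

For Theorem A we count horizontal maps $F^*L\to V$ in two ways: globally, by a Chern class, and locally, along each $C_k$. For Theorem B we use the determinant of cohomology. Hu [Hu] used this line bundle, by analytic methods, to prove Simpson's closedness conjecture over $\mathbb C$. Lemma 5.1 is an algebraic counterpart of his extension result for determinant frames, with an arbitrary fixed bundle in place of a fixed stable graded Higgs bundle.

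## 2. A global count

In §§2–4 we take $r=2$. A stable bundle is *very stable* if it has no nonzero nilpotent Higgs field. Such bundles form a dense open subset of $U$ [Lau]. In rank two this holds because the Dolbeault nilpotent cone has dimension $n$ and nonzero Higgs fields can be rescaled. A trace-free Higgs field that kills a rank-one subsheaf is nilpotent, so on a very stable bundle it is zero.

Fix $m\ge1$ and a point $P_0\in X'$. Let $J=\operatorname{Pic}^{-m}(X')$, and let $\mathcal L$ be the Poincaré bundle, trivial on $P_0\times J$. Frobenius pull-backs always carry the canonical connection.

Let $(\mathcal V,\nabla)$ be a family of points of $M^\circ$ over a smooth quasi-projective variety $S$. Let $Z_m(S)$ be the scheme of triples $(\xi,L,[s])$, where $\xi\in S$, $L\in J$, and $s:F^*L\to\mathcal V_\xi$ is a nonzero horizontal map, taken up to scalar.

To construct it, consider on $S\times J$ the complex
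$$R\mathrm{pr}_*\big(F^*\mathcal L^{-1}\otimes\mathcal V\xrightarrow{\ \nabla\ }F^*\mathcal L^{-1}\otimes\mathcal V\otimes K\big).\tag{2}$$
Stability gives $\operatorname{Hom}(\mathcal V_\xi,F^*L)=0$. By Serre duality, (2) is therefore perfect of amplitude $[0,1]$. Represent it by a map of vector bundles $\mathcal A\to\mathcal B$, so that $\operatorname{rk}\mathcal B-\operatorname{rk}\mathcal A=4g-4$. Then $Z_m(S)$ is the zero scheme of $\mathcal O(-1)\to\mathcal B$ on the bundle of lines $\mathbb P(\mathcal A)$. It carries the localized top Chern class [Fu, §14.1]
$$[Z_m(S)]^{\rm vir}\in A_{\dim S-n}(Z_m(S)).$$
Put $x=c_1(\mathcal O(1))$. On $Z_m(S)$, the bundle $\mathcal O(-1)$ is the fibre at $P_0$ of the universal $L$. So $x$ does not depend on the presentation of (2).

For a closed subscheme $Z$ of a smooth variety $Y$, Fulton's class $c_F(Z)=c(T_Y)\cap s(Z,Y)$ depends only on $Z$ [Fu, Example 4.2.6]. For a proper $Z$ carrying the class $x$, put
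$$\nu(Z)=\int_Z(1+x)^{4g-4}\cap c_F(Z).$$
The next lemma is an instance of Siebert's formula [Sie].

**Lemma 2.1.** *If $\dim S=n$ and $Z=Z_m(S)$ lies over a finite subset of $S$, then $\deg[Z]^{\rm vir}=\nu(Z)$.*

*Proof.* The class $[Z]^{\rm vir}$ is the zero-dimensional part of
$$c(\mathcal B(1))\cap s(Z,\mathbb P(\mathcal A))=c\big(\mathcal B(1)-T_{\mathbb P(\mathcal A)}\big)\cap c_F(Z).$$
The bundles $T_S$ and $T_J$ are trivial on $Z$. By the Euler sequence, the Chern class on the right is $c((\mathcal B-\mathcal A)(1))$. Choosing an effective canonical divisor in (2) shows that on $\{\xi\}\times J$ the class $\mathcal B-\mathcal A$ is a sum of $4g-4$ line bundles of the form $\mathcal L^{-1}|_{P\times J}$. These are algebraically trivial. ∎

For a stable bundle $E$ on $X'$ with trivial determinant, let $Q_m(E)$ be the scheme of pairs $(L,[s])$ with $L\in J$ and $0\ne s:L\to E$. It carries a class $x$ as above. Put
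$$T(d)=2^g\binom{2d+g-2}{2g-3}.$$

**Proposition 2.2.** *If $V$ on $X$ and $E$ on $X'$ are very stable, then $Z_m(\operatorname{Conn}V)$ lies over finitely many connections, and*
$$\nu\big(Z_m(\operatorname{Conn}V)\big)=p^g\,T(pm),\qquad \nu\big(Q_m(E)\big)=T(m).$$

*Proof.* As in [PP, §5.1], consider the vector space of pairs $(t,\nabla_t)$, where $\nabla_t$ is a $t$-connection on $V$ with determinant $t\,d$. Its projectivization $\mathbb P^n$ compactifies $\operatorname{Conn}(V)$. The complex (2) extends to $\mathbb P^n\times J$: twist the second term by $\mathcal O_{\mathbb P^n}(1)$ and use the differential $t\nabla^{\rm can}\otimes1+1\otimes\nabla_t$. Represent the extension by $\mathcal A\to\mathcal B$.

At $t=0$, a point of the zero scheme would give a nonzero trace-free Higgs field killing $s$. There is none. So the whole zero scheme is $Z_m(\operatorname{Conn}V)$. It is proper, hence lies over finitely many points of the affine space $\operatorname{Conn}(V)$. Lemma 2.1 and push-forward from $\mathbb P(\mathcal A)$ give
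$$\nu\big(Z_m(\operatorname{Conn}V)\big)=\int_{\mathbb P^n\times J}c_{n+g}(\mathcal B-\mathcal A).$$

Put $d=pm$. Let $H$ be the hyperplane class. Let $\theta$ be the pull-back of the theta class under $F^*:J\to\operatorname{Pic}^{-d}(X)$. This map has degree $p^g$, so $\int_J\theta^g/g!=p^g$.

By Grothendieck–Riemann–Roch, the direct images of $F^*\mathcal L^{-1}\otimes V$ and $F^*\mathcal L^{-1}\otimes V\otimes K$ have Chern characters $2(d-g+1)-2\theta$ and $2(d+g-1)-2\theta$, up to numerical equivalence. Hence
$$c(\mathcal B-\mathcal A)=(1+H)^{2d+2g-2}\,e^{-2\theta/(1+H)}\,e^{2\theta}=(1+H)^{2d+2g-2}\exp\frac{2\theta H}{1+H}.$$
Its integral is $2^gp^g\,[H^{n-g}](1+H)^{2d+g-2}=p^gT(d)$.

For $E$, work on $X'$ with $\mathbb P^n=\mathbb P\big(H^0(\operatorname{End}_0E\otimes K')\oplus\Bbbk\big)$. Use the complex with differential $s\mapsto\phi s$ at the point $[\phi:t]$. For $s\neq0$ the linear map $\phi\mapsto\phi s$ is injective. So the zero scheme is $\{[0:1]\}\times Q_m(E)$, scheme-theoretically. Lemma 2.1 and the computation above apply unchanged, now with $d=m$ and $\int_J\theta^g/g!=1$. ∎

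## 3. Local contributions

Let $\xi\in M^\circ$ be a general point of an irreducible component of $\mathcal N\cap M^\circ$. Choose an étale neighbourhood of $\xi$ that carries a universal family. A *slice* at $\xi$ is a smooth $n$-dimensional locally closed subvariety $\Sigma$ of this neighbourhood that meets $\mathcal N$ only at $\xi$, and transversally.

**Proposition 3.1.** *If $\xi\in C_0$, then $\nu(Z_m(\Sigma))=T(m)$.*

*Proof.* Write $\xi=F^*E$ with $E$ very stable. Take a point of $Z_m(\Sigma)$ with values in a local Artin $\Bbbk$-algebra $B$. We show by induction on the length of $B$ that its $p$-curvature vanishes.

Suppose $\psi\equiv0$ modulo an ideal $I\cong\Bbbk$. Since $\psi$ is horizontal and trace-free, it is a generator of $I$ times $F^*\phi$, with $\phi\in H^0(\operatorname{End}_0E\otimes K')$. Since $s$ is horizontal, $\psi s=0$. So $\phi$ kills a rank-one subsheaf of $E$, and $\phi=0$.

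By Cartier descent, the subscheme $\{\psi=0\}$ of $M^\circ$ is open in the moduli space of stable bundles on $X'$. It is therefore smooth, and it meets $\Sigma$ in the reduced point $\xi$. Cartier descent now gives $Z_m(\Sigma)=Q_m(E)$. Apply Proposition 2.2. ∎

**Proposition 3.2.** *If $\xi\in C_k$ with $k\ge2$, then*
$$\nu(Z_m(\Sigma))=[q^m]\ \frac{q^{k-1}(1+q)^{2g-2k}}{(1-q)^{2g-2}}.$$

*Proof.* Put $b=2g-2k$ and $j=m-k+1$.

**Step 1: passage to Higgs bundles.** The crystalline differential operators form an Azumaya algebra on $T^*X'$, which is split along the zero section by $F_*\mathcal O_X$ [BB, OV]. The splitting extends to the formal neighbourhood of the zero section, because the obstructions lie in $H^2$ of coherent sheaves on a curve.

Morita theory then gives an exact $\mathcal O_{X'}$-linear equivalence between connections with nilpotent $p$-curvature and nilpotent Higgs modules. It holds over any $\Bbbk$-algebra, commutes with base change, and extends Cartier descent. The splitting module is a line bundle on the pull-back of the formal neighbourhood to $X$. Consequently $\psi$ is locally conjugate to the Frobenius pull-back of the Higgs field. See also [Gr].

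Let $\Lambda=\widehat{\mathcal O}_{M,\xi}$, with maximal ideal $\mathfrak m$. Applying the equivalence modulo each power of $\mathfrak m$ gives a formal family $(\mathcal E,\Phi)$ over $\Lambda$, with $\operatorname{tr}\Phi=0$ and $\det\Phi=h$. Its closed fibre $(E,\phi)$ has kernel $L_0$ of degree $1-k$, and $\phi$ has $b$ simple zeros $P_1,\dots,P_b$.

**Step 2: equations of the nilpotent cone.** Near $P_i$, trivialize $K'$ and choose a frame in which
$$\Phi=\begin{pmatrix}\alpha&z\\ \gamma&-\alpha\end{pmatrix},\qquad\alpha\equiv\gamma\equiv0\pmod{\mathfrak m},$$
where $z$ reduces to a local coordinate at $P_i$. The equation $z=0$ defines a $\Lambda$-point $\widetilde P_i$ of $X'$. Put $\varepsilon_i=\alpha(\widetilde P_i)\in\mathfrak m$. Conjugation by a lower unipotent matrix adds a multiple of $z$ to $\alpha$, so we may assume $\alpha=\varepsilon_i$. Then $\det\Phi(\widetilde P_i)=-\varepsilon_i^2$.

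Since $b<2g-2$, evaluation at the points $\widetilde P_i$ is a surjection $H^0(K'^2)\otimes\Lambda\to\Lambda^b$. Split it, and let $t_1,\dots,t_{n-b}$ be the coordinates of the component of $\det\Phi$ in the kernel. The ideal of $h^{-1}(0)$ is then
$$(\varepsilon_1^2,\dots,\varepsilon_b^2,\ t_1,\dots,t_{n-b}).$$

We claim that the $\varepsilon_i$ and $t_a$ are linearly independent in $\mathfrak m/\mathfrak m^2$. Let
$$\mathcal Q=\operatorname{coker}\big(\operatorname{ad}\phi:\operatorname{End}_0E\to\operatorname{End}_0E\otimes K'\big).$$
By the hypercohomology spectral sequence on a curve, the first-order deformations of $(E,\phi)$ with trace-free Higgs field surject onto $H^0(\mathcal Q)$.

Near $P_i$, the image of $\operatorname{ad}\phi$ is $z$ times the upper triangular trace-free matrices. So $\delta\mapsto\operatorname{tr}(\phi\delta)$ is a surjection $\mathcal Q\to K'^2(-\sum P_i)$. Its kernel is a torsion sheaf, with coordinates $\delta_{11}(P_i)$ and $\delta_{12}(P_i)$. Therefore
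$$H^0(\mathcal Q)\to\Bbbk^b\oplus H^0\big(K'^2(-\textstyle\sum P_i)\big),\qquad \delta\mapsto\big((\delta_{11}(P_i))_i,\,-\operatorname{tr}(\phi\delta)\big)$$
is surjective. Its composite with $T_\xi M\to H^0(\mathcal Q)$ is $(d\varepsilon,dt)$.

It remains to see that $T_\xi M\to H^0(\mathcal Q)$ is onto. A trace-free first-order deformation of $(E,\phi)$ corresponds to a deformation of $\xi$ whose determinant has zero $p$-curvature. As $p$ is odd, the latter is a vector of $T_\xi M$ tensored with $F^*N$, where $N$ is a first-order deformation of $\mathcal O_{X'}$. Tensoring with $N$ does not change the image in $H^0(\mathcal Q)$. This proves the claim.

Thus $C_k$ is cut out by $(\varepsilon,t)$, and these functions are coordinates on $\Sigma$ at $\xi$. Hence
$$\Sigma\cap h^{-1}(0)=\operatorname{Spec}\Lambda_0,\qquad\Lambda_0=\Bbbk[\varepsilon_1,\dots,\varepsilon_b]/(\varepsilon_1^2,\dots,\varepsilon_b^2).$$
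In particular $C_k$ has multiplicity $2^b$, as for Higgs bundles over $\mathbb C$ [Hi, HH].

**Step 3: equations of $Z=Z_m(\Sigma)$.** The equation $\psi s=0$, with $s$ nonzero on each fibre, forces $\det\psi=0$. So $Z$ is a scheme over $\Lambda_0$. Over $\Lambda_0$ we have $z\gamma=-\varepsilon_i^2=0$, hence $\gamma=0$.

Away from the $P_i$, the kernel of $\Phi$ is a line subbundle. On a punctured neighbourhood of $P_i$ it is generated by $(1,-\varepsilon_i/z)$. Use these generators to extend it to a line bundle $\mathcal K$ on $X'_{\Lambda_0}$, which deforms $L_0$. After any base change, $f\cdot(1,-\varepsilon_i/z)$ is a regular section of $\mathcal E$ exactly when $f$ is regular and $\varepsilon_if(\widetilde P_i)=0$.

So a point of $Z$ is given by $L=\mathcal K(-\Delta)$, where $\Delta$ is a relative effective divisor of degree $j$ satisfying $\varepsilon_i\sigma_i(\Delta)=0$ for all $i$. Here $\sigma_i$ is the equation of the divisor $\{\Delta\ni\widetilde P_i\}$. If $j<0$, then $Z$ is empty and the proposition holds.

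Suppose $j\ge0$. Extend the $\widetilde P_i$ from $\operatorname{Spec}\Lambda_0$ to an étale neighbourhood $W$ of $0\in\mathbb A^b$ with a single point over $0$. Then
$$Z=\{\varepsilon_i^2=\varepsilon_i\sigma_i=0\ \text{ for }1\le i\le b\}\subset Y=W\times\operatorname{Sym}^jX'.$$
On $Z_{\rm red}=\operatorname{Sym}^jX'$, the divisors $\sigma_i=0$ are smooth, meet transversally, and have numerical class $x$.

**Step 4: the Segre class.** Consider the ideal $(\varepsilon^2,\varepsilon\sigma)\subset\Bbbk[\varepsilon,\sigma]$. Let $u,u'$ be the fibre coordinates corresponding to its two generators. Its normal cone has equations
$$\varepsilon^2=\varepsilon\sigma=\sigma u-\varepsilon u'=0.$$
The cycle of this cone is $[\varepsilon=u=0]+2[\varepsilon=\sigma=0]$.

Étale locally, $(Y,Z)$ is a product of such pairs, of pairs $(\mathbb A^1,0)$ for the indices with $\sigma_i\neq0$, and of a smooth factor. The normal cone of a product is the product of the normal cones. So the normal cone of $Z$ has one component for each $I\subset\{1,\dots,b\}$ with $|I|\le j$. This component has multiplicity $2^{|I|}$. It is a vector bundle over $\{\sigma_i=0,\ i\in I\}\subset\operatorname{Sym}^jX'$, with numerical Chern class $(1+x)^b$. Hence, numerically,
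$$s(Z,Y)=\Big(\frac{1+2x}{1+x}\Big)^b\cap[\operatorname{Sym}^jX'].$$

Let $\theta$ now denote the theta class on $\operatorname{Sym}^jX'$. Macdonald's formulas [Mac] are
$$c(T_{\operatorname{Sym}^jX'})=(1+x)^{j-g+1}e^{-\theta/(1+x)},\qquad\int x^{j-i}\,\frac{\theta^i}{i!}=\binom gi .$$
So in an integral we may replace $e^{-\theta/(1+x)}$ by $(1+x)^{-g}$ and take the coefficient of $x^j$. This gives
$$\nu(Z)=[x^j]\,(1+x)^{j+2g-3}\Big(\frac{1+2x}{1+x}\Big)^b=[q^j]\,\frac{(1+q)^b}{(1-q)^{2g-2}}.$$
The last equality is the substitution $q=x/(1+x)$ in a residue. ∎

## 4. Proof of Theorem A

### The degrees $N_k$

**Proposition 4.1.** *For every $m\ge1$,*
$$p^gT(pm)=N_0\,T(m)+\sum_{k=2}^gN_k\,[q^m]\frac{q^{k-1}(1+q)^{2g-2k}}{(1-q)^{2g-2}}.\tag{3}$$

*Proof.* Choose a nonempty affine $\widetilde U$, étale over $U$, that carries a universal bundle. Put $S=M^\circ\times_U\widetilde U$. The scheme $Z_m(S)$ is proper over $S$ and is supported over the preimage $\mathcal N_S$ of $\mathcal N$. Since $\mathcal N_S$ has pure dimension $n$, the push-forward of $[Z_m(S)]^{\rm vir}$ is a well-defined integral combination $\zeta$ of its irreducible components.

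Refined Gysin maps commute with proper push-forward and with localized Chern classes [Fu, Chapters 6 and 14]. So, by Lemma 2.1,
$$\deg(\Sigma\cdot\zeta)=\nu(Z_m(\Sigma))$$
for every smooth $n$-dimensional $\Sigma\subset S$ that meets $\mathcal N_S$ in a finite set. Taking slices shows that the coefficients of $\zeta$ are the numbers in Propositions 3.1 and 3.2.

Now take $\Sigma=\operatorname{Conn}(V)$, a general fibre of $S\to\widetilde U$. Over a dense open subset of $U$, each $C_k\cap M^\circ$ is finite and flat of degree $N_k$, possibly zero. So $\deg(\Sigma\cdot\zeta)$ is the right side of (3). By Proposition 2.2 it is also the left side. ∎

We now solve (3). Put $G=g-1$ and $\Pi(w)=w^G/(1-w)^{2G}$. Then
$$T(d)=2^g[w^{2d}]\,\Pi(w),\qquad \Pi(w)=D(w)^{2G}\,\Pi(w^p).$$
Put $v=w^p$ and $y=v+v^{-1}$. The terms of $\Pi(w)$ with exponent divisible by $p$ sum to $R(y)\Pi(v)$. With $q=v^2$, the relations (3) therefore say that
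$$\sum_{k=2}^gN_k\frac{v^{2k-2}(1+v^2)^{2g-2k}}{(1-v^2)^{2G}}$$
is the even part, in $v$, of $2^g(p^gR(y)-N_0)\Pi(v)$. Multiplying by the even function $(v^{-1}-v)^{2G}$ gives
$$\sum_{k=2}^gN_k\,y^{2g-2k}=\text{the even part of }\ 2^g(y+2)^{G}\big(p^gR(y)-N_0\big).\tag{4}$$
This is the formula for $N_k$ in part 1.

Next, $R(2)=p^{-1}\sum_{w^p=1}D(w)^{2G}=p^{2g-3}$. Evaluating (4) at $y=2$ gives
$$\sum_{k=2}^g2^{2g-2k}N_k=2^{3g-3}(p^{3g-3}-N_0),$$
which is part 3.

### The degree $N_0$

**Lemma 4.2.** *The number $N_0$ does not depend on $X$. Hence (1) holds for every curve.*

*Proof.* Take a family of curves over a smooth irreducible base that contains every curve of genus $g$, for example the family of smooth tricanonical curves. Let $\mathcal U^{vs}$ be the relative moduli space of very stable bundles with trivial determinant. It is smooth and irreducible, and it surjects onto the base.

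Let $\mathcal C$ be the subscheme $\{\psi=0\}$ of the affine bundle of connections over $\mathcal U^{vs}$. By Cartier descent, $\mathcal C$ is open in the relative moduli space of stable bundles on the Frobenius twists. So it is smooth, of the same dimension as $\mathcal U^{vs}$.

Compactify the affine bundle by $t$-connections. The $p$-curvature $\nabla_t(\partial)^p-t^{p-1}\nabla_t(\partial^{[p]})$ is homogeneous. At $t=0$ it is the $p$-th power of a nonzero Higgs field, which is nonzero by very stability. Thus $\mathcal C\to\mathcal U^{vs}$ is proper and affine, hence finite. A finite map between smooth varieties of equal dimension is flat, so its degree is constant. ∎

### Positivity

**Lemma 4.3.** *The polynomial $p^gR(y)-N_0$ has degree $e=G-\lceil G/p\rceil$, and its coefficients in degrees $0,\dots,e$ are all positive.*

*Proof.* We have $f_j>0$ exactly for $|j|\le(p-1)G$. So $\deg R=\lfloor(p-1)G/p\rfloor=e$.

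For $a\in\frac12\mathbb Z$ write $\langle a\rangle=w^a+w^{-a}$. Put $\eta=\langle p/2\rangle$, so that $\eta^2=y+2$. Let $\mathscr C$ be the set of linear combinations of the $\langle a\rangle$, $0\le a\le p/2$, with coefficients in $\mathbb R_{\ge0}[\eta]$. For such $a$,
$$D(w)\langle a\rangle=\sum_{c\in a+\mathbb Z,\ |c-a|\le(p-1)/2}\langle c\rangle .$$
If an index $c>p/2$ occurs in this sum, then so does $p-c$, because $2a\le p$. These two terms combine as
$$\langle c\rangle+\langle p-c\rangle=\eta\,\langle c-p/2\rangle\in\mathscr C .$$
All remaining indices satisfy $|c|\le p/2$. Hence $D\mathscr C\subset\mathscr C$, and so $D^{2G}\in\mathscr C$.

Now keep only the monomials of $D^{2G}$ with exponent in $\frac p2\mathbb Z$. The result is $R(y)$, since $p$ is odd. This operation commutes with multiplication by $\eta$, fixes $\langle0\rangle$ and $\langle p/2\rangle$, and kills the other generators of $\mathscr C$. So $R(y)$ has nonnegative coefficients as a polynomial in $\eta$, hence as a polynomial in $y+2$. Its coefficients of $1,y,\dots,y^e$ are therefore positive.

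It remains to prove $p^gR(0)>N_0$. Put $\rho(\varphi)=(1-\cos\varphi)^{-1}$. If $w=e^{i\varphi}$ and $w^p=i$, then $D(w)^2=\rho(\varphi)$. Averaging over these $w$ gives
$$p^gR(0)=p^{G}\sum_{j=1}^p\rho\big(\tfrac{(j-1/2)\pi}{p}\big)^G,\qquad\text{whereas}\qquad N_0=p^G\Big(1+\sum_{j=1}^{p-1}\rho\big(\tfrac{j\pi}p\big)^G\Big).$$
The function $\rho$ decreases on $(0,\pi]$, so each term of the first sum with $j<p$ exceeds the corresponding term of the second. For $j=1$ the excess is greater than $1$, because
$$\rho\big(\tfrac\pi{2p}\big)=2\big(1+\cos\tfrac\pi{2p}\big)\rho\big(\tfrac\pi p\big)\ge2\rho\big(\tfrac\pi p\big)\qquad\text{and}\qquad\rho\big(\tfrac\pi p\big)\ge2 .$$
Hence $p^gR(0)>N_0$. ∎

By (4) and Lemma 4.3, $N_k>0$ if and only if $2g-2k\le G+e$. This is equivalent to $2(k-1)\ge\lceil G/p\rceil$, that is, to $2p(k-1)\ge g-1$.

Finally, $\operatorname{Pic}(X')[2]$ acts compatibly on $M$ and $U$ by tensoring with Frobenius pull-backs. It permutes the $C_{g,\vartheta}$ transitively. So each has degree $2^{-2g}N_g=\frac12(p^gR(0)-N_0)>0$. This completes the proof of Theorem A. ∎

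## 5. Proof of Theorem B

Now $r$ is arbitrary. An $\mathrm{SL}_r$-bundle is a rank-$r$ bundle with a trivialization of its determinant. For a family $\mathcal W$ of such bundles, write $\lambda(\mathcal W)=\det R\mathrm{pr}_*\mathcal W$. We use two standard facts about the moduli space $M^{ss}$ of semistable flat bundles.

**(a)** The map $h:M^{ss}\to\mathfrak A$ is proper [Gr, La]. Thus a family of stable flat bundles over a punctured curve or formal disc, along which $h$ has no pole, extends to a semistable family after a finite base change. After extracting an $r$-th root and rescaling the gluing, the trivialization of the determinant extends too.

**(b)** If a family $\mathcal W$ of semistable flat $\mathrm{SL}_r$-bundles over a smooth projective curve gives a nonconstant map to $M^{ss}$, then $\deg\lambda(\mathcal W)<0$.

Fact (b) comes from the GIT construction of $M^{ss}$ [Si, La]. The ample line bundle there is, up to a positive power,
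$$\lambda(\mathcal W(l'))^{\chi(V(l))}\otimes\lambda(\mathcal W(l))^{-\chi(V(l'))},\qquad l'\gg l\gg0.$$
For trivial determinant $\lambda(\mathcal W(l))\cong\lambda(\mathcal W)$, so this is a negative power of $\lambda(\mathcal W)$.

**Lemma 5.1.** *Let $X$ be a smooth projective curve over an algebraically closed field $\kappa$ of characteristic zero. Let $V$ be an $\mathrm{SL}_r$-bundle on $X$, and let $\mathcal W$ be an $\mathrm{SL}_r$-bundle on $X_{\kappa[[t]]}$ with a connection along $X$. For any isomorphism of $\mathrm{SL}_r$-bundles $f:V_{\kappa((t))}\to\mathcal W_{\kappa((t))}$, the induced map $\lambda(f)$ has neither a zero nor a pole at $t=0$.*

*Proof.* Use $f$ to glue $\mathcal W$ to the constant family $V$ over $\mathbb P^1\setminus0$. This gives an $\mathrm{SL}_r$-bundle $\mathcal G$ on $X\times\mathbb P^1$. Up to sign, the order of $\lambda(f)$ is $\deg\lambda(\mathcal G)$, which equals $\int\mathrm{ch}_2(\mathcal G)$ by Riemann–Roch. In characteristic zero we can test its vanishing in Hodge cohomology.

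Write the Atiyah class of $\mathcal G$ as $a_X+a_{\mathbb P}$, with
$$a_X\in H^1(\operatorname{End}\mathcal G\otimes K),\qquad a_{\mathbb P}\in H^1(\operatorname{End}\mathcal G\otimes\Omega_{\mathbb P^1}).$$
Then $\mathrm{ch}_2(\mathcal G)=\pm\operatorname{tr}(a_X\cup a_{\mathbb P})$.

The class $a_X$ is the obstruction to a connection along $X$. Both $\mathcal W$ and $V$ have such a connection, the latter because it has one over $\kappa((t))$. So the section of $R^1\mathrm{pr}_*(\operatorname{End}\mathcal G\otimes K)$ defined by $a_X$ vanishes at every stalk. By the Leray spectral sequence, $a_X$ comes from a class $\beta\in H^1\big(\mathbb P^1,\mathrm{pr}_*(\operatorname{End}\mathcal G\otimes K)\big)$.

Cup product with $a_{\mathbb P}$, followed by the trace, defines a map of sheaves
$$\mathrm{pr}_*(\operatorname{End}\mathcal G\otimes K)\to R^1\mathrm{pr}_*K\otimes\Omega_{\mathbb P^1}=\Omega_{\mathbb P^1}.$$
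On $H^1$ it sends $\beta$ to $\pm\operatorname{tr}(a_X\cup a_{\mathbb P})$. This map of sheaves vanishes away from $0$, where $\mathcal G$ is constant. Its target is torsion-free, so it is zero. ∎

**Lemma 5.2.** *There is $p_0(g,r)\ge r$ such that, for every curve of genus $g$ in characteristic $p>p_0(g,r)$:*

(i) *the conclusion of Lemma 5.1 holds whenever $\mathcal W$ is a family of semistable flat bundles;*

(ii) $\dim(M\setminus M^\circ)<2n$.

*Proof.* (i) For a semistable flat bundle, consecutive Harder–Narasimhan slopes of the underlying bundle differ by at most $2g-2$, in any characteristic. So Hilbert and Quot schemes give a morphism $\mathcal T\to\mathcal S$ of schemes of finite type over $\mathbb Z$ with the following properties:

- $\mathcal S$ carries a family containing every pair $(X,V)$ in which $V$ is an $\mathrm{SL}_r$-bundle satisfying this slope bound.
- $\mathcal T$ carries a family $\mathcal W$ of semistable flat $\mathrm{SL}_r$-bundles. For each geometric point $s=(X,V)$ with field $\kappa$, every such family on $X_{\kappa[[t]]}$ is pulled back from $\mathcal T_s$.

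Let $\mathcal I=\operatorname{Isom}(V,\mathcal W)\to\mathcal T$. Let $\mathcal P=\operatorname{Isom}(\lambda(V),\lambda(\mathcal W))$, a $\mathbb G_m$-torsor over $\mathcal T$, and let $\overline{\mathcal P}$ be its completion to a $\mathbb P^1$-bundle. The functor $\lambda$ gives a morphism $\mathcal I\to\mathcal P$. Call $s$ *good* if the closure in $\overline{\mathcal P}_s$ of the image of $\mathcal I_s$ lies in $\mathcal P_s$. If $s$ is good, then (i) holds for $(X,V)$.

If $s$ is not good, some curve in $\mathcal I_s$ has a place whose limit lies in $\overline{\mathcal P}_s\setminus\mathcal P_s$. Completing at that place gives a pair $(\mathcal W,f)$ for which $\lambda(f)$ has a zero or a pole. So by Lemma 5.1 every point of characteristic zero is good.

Let $\mathcal S'\subset\mathcal S$ be an integral closed subscheme whose generic point has characteristic zero. Take the closure of the image of $\mathcal I|_{\mathcal S'}$ in $\overline{\mathcal P}|_{\mathcal S'}$. Its generic fibre misses the boundary $\overline{\mathcal P}\setminus\mathcal P$. By Chevalley's theorem it misses the boundary over a dense open subset of $\mathcal S'$, and all points of that subset are good. By Noetherian induction, the points that are not good lie over finitely many primes.

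(ii) In characteristic zero the moduli space of flat $\mathrm{GL}_r$-bundles is irreducible [Si, II, Theorem 11.1]. Tensor product maps $M\times\{\text{rank-one connections}\}$ onto its stable locus with finite fibres, and preserves stability of the underlying bundle. As $M^\circ\neq\emptyset$, this gives (ii) in characteristic zero. The relative moduli space is of finite type over $\mathbb Z$, and fibre dimension is constructible. So (ii) holds outside finitely many characteristics. ∎

Assume from now on that $p>p_0(g,r)$.

**Proof of part 1.** Suppose that $h^{-1}(a)$ contains infinitely many points with underlying bundle $V$. Then there is a family of stable connections on $V$ with $h=a$, parametrized by a smooth curve $\Gamma^\circ$, whose map to $M$ is nonconstant. By (a), after a finite base change it extends to a semistable family $\mathcal W$ over the smooth completion $\Gamma$.

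The identification of $\mathcal W$ with $V$ trivializes $\lambda(\mathcal W)$ over $\Gamma^\circ$. By Lemma 5.2(i), this trivialization extends over $\Gamma$. So $\deg\lambda(\mathcal W)=0$, contradicting (b).

**Proof of part 2.** We check the valuative criterion of properness. Let $\nabla$ be a $\Bbbk((t))$-point of $\operatorname{Conn}(V)$ such that $h(\nabla)$ has no pole. After a finite extension, (a) gives a pair $(\mathcal W,f)$ as in Lemma 5.2(i), with $f$ horizontal. We show that $f$ extends to an isomorphism over $\Bbbk[[t]]$, by the Langton-type argument of [Hu, §4].

Choose $c\ge0$ such that $t^cf^{-1}$ embeds $\mathcal W$ in $V_{\Bbbk[[t]]}$, and let $Q$ be the cokernel. Each $Q_j=t^jQ/t^{j+1}Q$ is a quotient of $V$. Computing the orders of $\det(t^cf^{-1})$ and of $\lambda(t^cf^{-1})$ gives
$$\sum_j\operatorname{rk}Q_j=cr,\qquad\sum_j\chi(Q_j)=c\,\chi(V)=cr(1-g).$$
Hence $\sum_j\deg Q_j=0$.

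Since $V$ is stable of degree zero, every quotient of $V$ other than $0$ and $V$ has positive degree. So $Q_j=V$ for $j<c$ and $Q_j=0$ for $j\ge c$. Thus $f$ is an isomorphism over $\Bbbk[[t]]$, and $\nabla$ has no pole.

So $h:\operatorname{Conn}(V)\to\mathfrak A$ is a proper map between affine spaces of dimension $n$. It is therefore finite, flat and surjective.

**Proof of part 3.** Let $C$ be an irreducible component of a fibre of $h$. Then $\dim C\ge 2n-n=n$. If $C$ meets $M^\circ$, then $C\cap M^\circ\to U$ has finite fibres by part 1. Hence $\dim C=n$ and $C$ is dominant.

Suppose instead that $C\subset M\setminus M^\circ$. Consider the constructible set
$$Y=\{(\xi,\xi')\in C\times M:\ V_\xi\cong V_{\xi'}\}.$$
Its fibre over $\xi\in C$ is the set of stable connections on $V=V_\xi$ modulo automorphisms of $V$. This fibre has dimension at least
$$h^0(\operatorname{End}_0V\otimes K)-h^0(\operatorname{End}_0V)=n.$$
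So $\dim Y\ge2n$. But the second projection of $Y$ has finite fibres by part 1, and its image lies in $M\setminus M^\circ$. This contradicts Lemma 5.2(ii). ∎

**Corollary 5.3.** *For $p>p_0(g,r)$, a general rank-$r$ bundle with trivial determinant has a connection whose $p$-curvature is regular nilpotent at every point of $X$.*

*Proof.* Let $\vartheta$ be a theta characteristic on $X'$. Apply the inverse Cartier transform [OV] to $\operatorname{Sym}^{r-1}(\vartheta\oplus\vartheta^{-1})$ with its standard regular nilpotent Higgs field. The result is a flat bundle with trivial determinant and everywhere regular nilpotent $p$-curvature. It is stable, because its proper nonzero invariant subbundles are the $\ker\psi^i$, which have negative degree.

Being everywhere regular is an open condition on $h^{-1}(0)$. Apply part 3 of Theorem B to a component through this point. ∎
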